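\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\lambda}
\newcommand{\tq}{\widetilde q}
\let\ge\geqslant
\let\le\leqslant

\begin{document}

\title{An elementary proof of the spectral asymptotics for the
harmonic oscillator with a bounded perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $T=-\frac{d^2}{dx^2}+x^2+q(x)$ act in $L^2(\R)$, where $q$ is a complex
function which is bounded together with its derivative and its primitive.
Klein, Korotyaev and Pokrovski proved that the eigenvalues of $T$ satisfy
$\mu_n=2n+1+(2\pi)^{-1}\int_{-\pi}^{\pi}q(\sqrt{2n+1}\sin\theta)\,d\theta
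+O(n^{-1/3})$. We give a short proof of this formula. It is based on one
explicit approximate eigenfunction and needs no asymptotics of special
functions. The same proof reduces the remainder to $O(n^{-1/2}\log n)$.
\end{abstract}

\section{Introduction and main results}

Let $T^0=-\frac{d^2}{dx^2}+x^2$ be the harmonic oscillator in $L^2(\R)$, with
domain $\cD=\{u\in H^2(\R):x^2u\in L^2(\R)\}$. Its eigenvalues are
$\mu_n^0=2n+1$, $n\ge0$, and the real Hermite functions $\psi_n^0$ form an
orthonormal basis of eigenfunctions. We study the operator $T=T^0+q$ on $\cD$,
where $q$ is a complex function from the space
\[
\cB=\Bigl\{q:\ \|q\|_\cB=\sup_{x\in\R}\bigl(|q(x)|+|q'(x)|+|q_1(x)|\bigr)
<\infty\Bigr\},\qquad q_1(x)=\int_0^xq(t)\,dt .
\]
Here $q'\in L^\infty(\R)$, so $q$ is Lipschitz, and bounds on derivatives are
understood almost everywhere. For example, $\cB$ contains every periodic
Lipschitz function with zero mean.

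Decaying perturbations are treated in \cite{A,CKK,G,PS}. For $q\in\cB$ the
asymptotics of the spectrum, with remainder $O(n^{-1/3})$, is due to Klein,
Korotyaev and Pokrovski \cite{KKP}. They reduce the equation to a perturbed Airy
equation on curves in the complex plane, solve it by iteration on both sides of
the turning point, and then analyse the Wronskian. We know of no other proof
for the whole class $\cB$. Elton \cite{E} obtained the remainder
$O(n^{-1/2}\log n)$ for self-adjoint quasi-periodic perturbations whose Fourier
coefficients have a finite third absolute moment. He estimates matrix elements
by means of Laguerre polynomials and Bessel functions. His class includes
pseudodifferential operators, but does not contain $\cB$.

We list the eigenvalues $\mu_0,\mu_1,\dots$ of $T$ in order of nondecreasing
modulus, each repeated according to its algebraic multiplicity, and we put
\begin{equation}\label{mu1}
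\mu_n^1=\frac1{2\pi}\int_{-\pi}^{\pi}q(\sqrt{\mu_n^0}\sin\theta)\,d\theta
=\frac1\pi\int_0^\pi q(\sqrt{\mu_n^0}\cos\theta)\,d\theta .
\end{equation}

\begin{theorem}\label{T1}
Let $q\in\cB$ and $M=\|q\|_\cB$. Then $T$ has discrete spectrum. There are
absolute constants $C_0\ge1$ and $C$ such that for $n\ge C_0(1+M)^{18}$ the
eigenvalue $\mu_n$ is algebraically simple and
\begin{equation}\label{main}
|\mu_n-\mu_n^0-\mu_n^1|\le CM\,\frac{\log n+(1+M)^3}{n^{1/2}},\qquad
|\mu_n^1|\le\frac{CM}{n^{1/4}} .
\end{equation}
In particular, with absolute constants in the same range of $n$,
\begin{equation}\label{KKP}
\mu_n=\mu_n^0+\mu_n^1+\|q\|_\cB\,O(n^{-1/3}),\qquad
\mu_n^1=\|q\|_\cB\,O(n^{-1/4}).
\end{equation}
\end{theorem}

\noindent{\it Remarks.} 1) Formula \eqref{KKP} is Theorem 1.1 of \cite{KKP}. As
there, $q$ need not be real or small. The bound \eqref{main} extends the
remainder of \cite{E} to all $q\in\cB$. We have not optimized the powers of
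$1+M$.

2) The proof rests on one identity. If $h=\psi_n^0$ and $\la=\mu_n^0$, then
$h''=(x^2-\la)h$ and $h'''=(x^2-\la)h'+2xh$. Hence, for any function $b$,
\begin{equation}\label{id}
(T^0-\la)(bh')=-(Lb)\,h-b''h',\qquad Lb=2(x^2-\la)b'+2xb .
\end{equation}
Thus $h+bh'$ should be an approximate eigenfunction of $T$, with eigenvalue
$\la+c$, if $Lb=q-c$. This first order equation is solved by one integration,
and $c=\mu_n^1$ is the value for which a solution stays bounded at both turning
points $\pm\sqrt\la$. The function $bh'$ also gives the resolvent bound needed
to count the eigenvalues.

3) Several ingredients have well-known origins. Removing $q-\mu_n^1$ to first
order is the idea of the averaging method \cite{W}, and $h+bh'$ is the
linearization of $h(x+b(x))$, that is, of a Liouville change of variable
\cite{O}. After rescaling, $Lb=q-\mu_n^1$ is Stein's equation for the arcsine
law, and uniform bounds on its solution and on the first derivative are known
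\cite{D}. From \cite{E} we take the device of estimating
$(T^0-z)^{-1}q(T^0-z)^{-1}$ in the Hilbert--Schmidt norm, so that the square of
$(T^0-z)^{-1}q$ is small. All estimates that we use are proved below.

\medskip

Section 2 contains two elementary lemmas. In Section 3 we solve the equation for
$b$ and construct the approximate eigenfunction. In Section 4 we deduce the
resolvent bound, and in Section 5 we prove Theorem~\ref{T1}. The estimate for
Hermite functions stated in Section 2 is proved in the Appendix.

\section{Preliminaries: Hermite functions and averages}

Throughout, $q\in\cB$, $M=\|q\|_\cB$, and $C$ stands for various absolute
constants. We write $\|\cdot\|$ for the norm in $L^2(\R)$ and for the operator
norm. Integrals without limits are taken over $\R$. For $n\ge1$ we abbreviate
\[
\la=\mu_n^0\ge3,\qquad h=\psi_n^0,\qquad \tq=q-\mu_n^1,\qquad
p(x)=\sqrt{\la-x^2}\quad(|x|\le\sqrt\la).
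\]
Note that $|\tq|\le2M$. Define a point $a\in(0,\sqrt\la)$ by
$p(a)^3=2\sqrt\la$. Then $p(a)\ge1$ and $a^2=\la(1-(2/\la)^{2/3})$, so that
\begin{equation}\label{a}
\tfrac13\sqrt\la\le a<\sqrt\la,\qquad \la-a^2\le2\sqrt\la .
\end{equation}
Direct integration gives
\begin{equation}\label{ints}
\begin{gathered}
\int_{-a}^a\frac{dx}{p}\le\pi,\qquad
\int_{-a}^a\frac{dx}{p^3}=\frac{2a}{\la\,p(a)}\le\frac2{\sqrt\la},\\
\int_{-a}^a\frac{dx}{p^2}=\frac1{\sqrt\la}\log\frac{(\sqrt\la+a)^2}{p(a)^2}
\le\frac{\log4\la}{\sqrt\la}.
\end{gathered}
\end{equation}

The first lemma is a form of the classical Liouville--Green bound
(cf.\ \cite{O}). Its proof, given in the Appendix, uses only the differential
equation for $h$.

\begin{lemma}\label{Lh}
For all $n\ge1$ we have
\begin{gather}
h'^2\le2p,\qquad |hh'|\le1\qquad\text{on }[-a,a],\label{hin}\\
\int_{|x|>a}\bigl(h'^2+(x^2-a^2)h^2\bigr)\,dx\le14.\label{hout}
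\end{gather}
\end{lemma}

The second lemma is the only place where the boundedness of $q_1$ is used. The
splitting in its proof is the one applied to $\mu_n^1$ in \cite{KKP,P}.

\begin{lemma}\label{Lav}
For all $n\ge1$ and $\theta\in[0,\pi]$ we have
\begin{equation}\label{av}
\Bigl|\int_0^\theta q(\sqrt\la\cos\phi)\,d\phi\Bigr|\le CM\la^{-1/4}.
\qquad\text{In particular,}\quad|\mu_n^1|\le CM\la^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varepsilon=\la^{-1/4}$. The part of $[0,\theta]$ outside
$J=[\varepsilon,\pi-\varepsilon]$ contributes at most $2M\varepsilon$. On $J$ we
have
\[
q(\sqrt\la\cos\phi)=-\frac1{\sqrt\la\,\sin\phi}\,
\frac{d}{d\phi}\,q_1(\sqrt\la\cos\phi),
\]
and both the maximum and the total variation of $1/\sin\phi$ on $J$ are at most
$C/\varepsilon$. Integrating by parts, we see that the remaining part
contributes at most $CM/(\varepsilon\sqrt\la)=CM\varepsilon$.
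\end{proof}

\section{Analysis of the first order equation}

The goal of this section is the following theorem, which says that $h+g$ is an
approximate eigenfunction of $T$ for a suitable small $g$.

\begin{theorem}\label{Tq}
For each $n\ge1$ there are $g\in\cD$ and $r\in L^2(\R)$ such that
\begin{equation}\label{eq}
\tq\,h+(T^0-\la)g=r
\end{equation}
and
\begin{gather}
\|g\|+\|r\|\le CM\la^{-1/4},\label{norms}\\
\Bigl|\int rh\,dx\Bigr|\le CM\la^{-1/2}\log\la,\qquad
\Bigl|\int\tq\,gh\,dx\Bigr|\le CM^2\la^{-1/2}.\label{pairs}
\end{gather}
\end{theorem}

We shall take $g=bh'$. The second derivative of the exact solution of $Lb=\tq$
may be unbounded near $\pm\sqrt\la$. For this reason we keep the exact solution
only on $[-a,a]$.

\begin{lemma}\label{Lb}
For each $n\ge1$ there is a function $b\in C^1(\R)$, with Lipschitz derivative
and compact support, such that $b$ and $e=\tq-Lb$ satisfy
\begin{align}
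&|b|+|b'|\le CM\la^{-1/2}&&\text{on }\R,\label{b1}\\
&e=0,\qquad p\,|b|\le CM\la^{-1/4},\qquad p^2|b''|\le CM
&&\text{for }|x|\le a,\label{b2}\\
&|b''|\le CM\la^{-1/2},\qquad
|e|\le CM\min\bigl\{1,\la^{-1/2}(x^2-a^2)\bigr\}
&&\text{for }|x|\ge a.\label{b3}
\end{align}
\end{lemma}

\begin{proof}
For $|x|<\sqrt\la$ write $x=\sqrt\la\cos\theta$ with $0<\theta<\pi$. Then
$p=\sqrt\la\sin\theta$ and $\partial_\theta=-p\,\partial_x$, whence
$Lb=-2p(pb)'=2\partial_\theta(pb)$. So $Lb=\tq$ is solved on
$(-\sqrt\la,\sqrt\la)$ by
\[
b=\frac{F(\theta)}{2p},\qquad
F(\theta)=\int_0^\theta\tq(\sqrt\la\cos\phi)\,d\phi .
\]
Lemma~\ref{Lav} gives $p|b|\le CM\la^{-1/4}$. By \eqref{mu1} we have
$F(0)=F(\pi)=0$. Hence
$|F(\theta)|\le2M\min\{\theta,\pi-\theta\}\le\pi M\sin\theta$, that is,
$|b|\le CM\la^{-1/2}$.

The equation $Lb=\tq$ and its derivative read
\begin{equation}\label{ode}
p^2b'=xb-\tfrac12\tq,\qquad p^2b''=3xb'+b-\tfrac12q' .
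\end{equation}
By the first of these, $b'$ is locally Lipschitz and $p^3b'\to0$ as
$x\to\pm\sqrt\la$. The second can be written as $(p^3b')'=p\,(b-\frac12q')$.
Therefore, for $0\le x<\sqrt\la$,
\[
p(x)^3|b'(x)|\le CM\int_x^{\sqrt\la}p(y)\,dy\le CMp(x)(\sqrt\la-x)
\le CM\la^{-1/2}p(x)^3 .
\]
For $x\le0$ we integrate from $-\sqrt\la$ instead. Thus $|b'|\le CM\la^{-1/2}$,
and then \eqref{ode} gives $p^2|b''|\le CM$. This proves \eqref{b1} and
\eqref{b2} on $[-a,a]$.

Now redefine $b$ outside $[-a,a]$. Put $b=0$ for $|x|\ge a+1$. On each of the
two remaining unit intervals let $b$ be the cubic polynomial which makes $b$ and
$b'$ continuous at both ends. On these intervals
$|b|+|b'|+|b''|\le CM\la^{-1/2}$, because $b$ and $b'$ obey this bound at
$\pm a$. Also $|x|+|x^2-\la|\le C\sqrt\la$ there, by \eqref{a}. Hence $Lb$ and
\[
(Lb)'=2(x^2-\la)b''+6xb'+2b
\]
are bounded by $CM$ for $|x|>a$. So $e$ is a locally Lipschitz function with
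$|e|+|e'|\le CM$ and $e(\pm a)=0$. It follows that
$|e|\le CM\min\{1,|x|-a\}$ for $|x|\ge a$. Since $|x|-a\le(x^2-a^2)/(2a)$, we
obtain \eqref{b3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tq}]
Take $b$ and $e$ from Lemma~\ref{Lb} and put
\[
g=bh',\qquad r=eh-b''h' .
\]
Then $g$ lies in $H^2(\R)$ and has compact support, so $g\in\cD$. Identity
\eqref{id} gives \eqref{eq}. We split each of the following integrals at
$|x|=a$. For $|x|\le a$ we use \eqref{hin} and \eqref{b2}, and for $|x|>a$ we
use \eqref{hout}, \eqref{b1} and \eqref{b3}. In view of \eqref{ints}, this
yields
\begin{align*}
\|bh'\|^2&\le\frac{CM^2}{\sqrt\la}\int_{-a}^a\frac{dx}p
+\frac{CM^2}{\la}\int_{|x|>a}h'^2dx\le\frac{CM^2}{\sqrt\la},\\
\|b''h'\|^2&\le CM^2\int_{-a}^a\frac{dx}{p^3}
+\frac{CM^2}{\la}\int_{|x|>a}h'^2dx\le\frac{CM^2}{\sqrt\la},\\
\int|b''hh'|\,dx&\le CM\int_{-a}^a\frac{dx}{p^2}
+\frac{CM}{\sqrt\la}\int_{|x|>a}(h^2+h'^2)\,dx\le\frac{CM\log\la}{\sqrt\la},\\
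\int|e|h^2dx&\le\frac{CM}{\sqrt\la}\int_{|x|>a}(x^2-a^2)h^2dx
\le\frac{CM}{\sqrt\la}.
\end{align*}
Since $|e|\le CM$, the last line also gives $\|eh\|^2\le CM^2\la^{-1/2}$. This
proves \eqref{norms} and the first bound in \eqref{pairs}. The second bound
follows from \eqref{b1} and the identity
\[
\int\tq\,gh\,dx=\frac12\int\tq\,b\,(h^2)'\,dx
=-\frac12\int(q'b+\tq\,b')\,h^2\,dx .\qedhere
\]
\end{proof}

\section{Estimates of the resolvent}

Introduce the discs $D_n=\{z\in\C:|z-\mu_n^0|<1\}$, $n\ge0$, and the set
$\Omega=\C\setminus\bigcup_nD_n$. For $z\in\Omega$ the resolvent
$R=(T^0-z)^{-1}$ is compact and $\|R\|\le1$.

\begin{lemma}\label{LR}
Let $z\in\Omega$ and $|z|\ge1$. Then
\begin{gather}
\|RqR\psi_n^0\|\le CM(\mu_n^0)^{-1/4},\qquad n\ge0,\label{R1}\\
\|RqR\|\le CM|z|^{-1/8}.\label{R2}
\end{gather}
\end{lemma}

\begin{proof}
Let $d_n=|z-\mu_n^0|\ge1$. Since $R\psi_n^0=(\mu_n^0-z)^{-1}\psi_n^0$, we have
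\begin{equation}\label{R0}
\|RqR\psi_n^0\|=d_n^{-1}\|Rq\psi_n^0\|\le Md_n^{-1}.
\end{equation}
This contains \eqref{R1} for $n=0$. For $n\ge1$ we apply $R$ to \eqref{eq} and
get
\[
Rqh=\mu_n^1Rh+Rr-g-(z-\la)Rg .
\]
By \eqref{av} and \eqref{norms}, the norm of the right side is at most
$CM\la^{-1/4}d_n$. Inserting this in \eqref{R0} proves \eqref{R1}.

Put $s=|z|^{1/4}\ge1$. Then $s^4\le\mu_n^0+d_n\le2\max\{\mu_n^0,d_n^4\}$, so
\eqref{R1} and \eqref{R0} together give
$\|RqR\psi_n^0\|\le CM\min\{s^{-1},d_n^{-1}\}$. At most $s+1$ indices $n$
satisfy $|\operatorname{Re}z-\mu_n^0|\le s$. Bounding the operator norm by the
Hilbert--Schmidt norm, we obtain
\[
\|RqR\|^2\le\sum_{n\ge0}\|RqR\psi_n^0\|^2
\le CM^2\Bigl(\frac{s+1}{s^2}+2\sum_{k\ge0}\frac1{(s+2k)^2}\Bigr)
\le\frac{CM^2}s .\qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{T1}}

We need three standard facts \cite[Chapters I and III]{K}. The spectrum of a
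closed operator with compact resolvent consists of isolated eigenvalues of
finite algebraic multiplicity. The rank of the Riesz projection for a circle in
the resolvent set equals the total multiplicity of the eigenvalues inside it. A
norm-continuous family of projections on an interval has constant rank.

Let $N$ be the least integer with $N\ge C_0(1+M)^{18}$. The absolute constant
$C_0\ge1$ is taken sufficiently large below.

\begin{lemma}\label{Lc}
The operator $T$ has discrete spectrum. For each $n\ge N$ the disc $D_n$
contains exactly one eigenvalue of $T$. This eigenvalue is $\mu_n$, it is
algebraically simple, and it has an eigenfunction $\psi$ with
\begin{equation}\label{psi}
\|\psi-\psi_n^0\|\le CM(1+M)(\mu_n^0)^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in\Omega$, $|z|\ge2N$ and $0\le t\le1$. By \eqref{R2}, for large $C_0$,
\[
\|(tRq)^2\|\le M\|RqR\|\le CM^2|z|^{-1/8}\le\tfrac12 .
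\]
Hence $I+tRq$ has the inverse $(I-tRq)(I-(tRq)^2)^{-1}$, whose norm is at most
$2(1+M)$. So $z$ lies in the resolvent set of $T^0+tq$, and
\begin{equation}\label{res}
(T^0+tq-z)^{-1}=(I+tRq)^{-1}R .
\end{equation}
This operator is compact, so the spectrum is discrete.

The circle $|z|=2N$ and the circles $\partial D_n$, $n\ge N$, lie in
$\Omega\cap\{|z|\ge2N\}$. By \eqref{res}, the Riesz projections of $T^0+tq$ for
these circles are norm-continuous in $t$, so their ranks are the same at $t=1$
and at $t=0$. Thus, counting multiplicities, $T$ has $N$ eigenvalues in the disc
$|z|<2N$ and one in each $D_n$, $n\ge N$. All other points of $\C$ belong to
$\Omega\cap\{|z|\ge2N\}$ and hence to the resolvent set. Since
$D_n\subset\{2n<|z|<2n+2\}$, the eigenvalue in $D_n$ is $\mu_n$.

Let $P$ be the Riesz projection of $T$ for $\partial D_n$, and put
$\psi=P\psi_n^0$. Then $T\psi=\mu_n\psi$. By \eqref{res},
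$(T-z)^{-1}-R=-(I+Rq)^{-1}RqR$, and therefore
\[
\psi-\psi_n^0=\frac1{2\pi i}\oint_{\partial D_n}(I+Rq)^{-1}RqR\,\psi_n^0\,dz .
\]
Now \eqref{psi} follows from \eqref{R1}. For large $C_0$ the right side of
\eqref{psi} is at most $\frac14$; in particular, $\psi\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemmas~\ref{Lav} and~\ref{Lc}, it remains to estimate
$\delta=\mu_n-\la-\mu_n^1$ for $n\ge N$. Take $g$, $r$ from Theorem~\ref{Tq} and
$\psi$ from Lemma~\ref{Lc}, and put $\varphi=h+g$. By \eqref{eq} and
\eqref{norms},
\[
(T-\la-\mu_n^1)\varphi=r+\tq\,g=:f,\qquad \|f\|\le CM(1+M)\la^{-1/4}.
\]
Even for complex $q$ we have $\int(Tu)v\,dx=\int u\,(Tv)\,dx$ for $u,v\in\cD$
(there is no complex conjugation here). Hence
\begin{equation}\label{fin}
\delta\int\psi\varphi\,dx=\int\psi f\,dx
=\int rh\,dx+\int\tq\,gh\,dx+\int(\psi-h)f\,dx .
\end{equation}
For large $C_0$ both $\|\psi-h\|$ and $\|\varphi-h\|$ are at most $\frac14$, so
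that $|\int\psi\varphi\,dx-1|\le\frac9{16}$. We estimate the first two terms on
the right of \eqref{fin} by \eqref{pairs}, and the third by \eqref{psi} and the
Cauchy--Schwarz inequality. The result is
\[
|\delta|\le C\la^{-1/2}\bigl(M\log\la+M^2+M^2(1+M)^2\bigr),
\]
which gives \eqref{main}. Finally, $\log n+(1+M)^3\le7n^{1/6}$ for $n\ge N$, so
\eqref{main} implies \eqref{KKP}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{Lh}]
Since $h^2$ is even, it suffices to work on $x\ge0$. The function
$E=h'^2+(\la-x^2)h^2$ satisfies $E'=-2xh^2$ and vanishes at infinity. Thus
\begin{equation}\label{E}
E(x)=\int_x^\infty2yh(y)^2dy,\qquad
E(0)=\int|y|\,h(y)^2dy\le\|yh\|\le\sqrt\la ,
\end{equation}
where we used $\|h'\|^2+\|yh\|^2=\la$.

On $[0,a]$ put $G=E/p$ and $\kappa=x/p^3$, and let $K=\max_{[0,a]}G$. Then
$G(0)\le1$, $h'^2\le pG$ and $|hh'|\le G/2$. The function $\kappa$ increases
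from $0$ to $\kappa(a)=a/(2\sqrt\la)\le\frac12$. Moreover,
\[
G'=-\frac{2xh^2}p+\frac{xE}{p^3}=\kappa\,(h'^2-p^2h^2)=\kappa\,(hh')' .
\]
Integrating by parts, we get for $0\le x\le a$
\[
G(x)=G(0)+\kappa(x)h(x)h'(x)-\int_0^x\kappa'hh'\,dy
\le1+\kappa(a)K\le1+\frac K2 .
\]
Hence $K\le2$, which proves \eqref{hin}.

By \eqref{E} we now have $2a\int_a^\infty h^2dx\le E(a)\le2p(a)$. Since
$(hh')'=h'^2+(x^2-\la)h^2$, it follows from \eqref{hin} and \eqref{a} that
\[
\int_a^\infty\bigl(h'^2+(x^2-a^2)h^2\bigr)dx
=-h(a)h'(a)+p(a)^2\int_a^\infty h^2dx\le1+\frac{p(a)^3}a\le7 .
\]
This proves \eqref{hout}.
\end{proof}

\end{document}
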